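\documentclass{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\wneg}{{\sim}}
\newcommand{\DN}{\neg\wneg}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lg}{\mathsf{L}}
\newcommand{\CL}{\mathsf{CL}}
\newcommand{\LC}{\mathsf{LC}}
\newcommand{\GD}{\mathsf{GD}}
\newcommand{\KC}{\mathsf{KC}}
\newcommand{\Bnd}{\mathsf{Bnd}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\Ex}{Ex}
\renewcommand{\phi}{\varphi}

\title{Interpolation in bi-intermediate logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

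\begin{document}
\maketitle

\begin{abstract}
Maksimova proved that exactly seven intermediate logics have interpolation, and that the property is decidable.
We ask what remains of this theorem for extensions of bi-intuitionistic logic.
Both halves fail: continuum many varieties of bi-Heyting algebras have amalgamation, so that continuum many bi-intermediate logics have deductive interpolation, and each of deductive, Craig and Lyndon interpolation is undecidable.
A finite classification reappears under the weak law of excluded middle: exactly six bi-intermediate logics containing it have Lyndon interpolation.
One of them is the logic of finite binary co-trees.

\vspace{0.2cm}
\noindent\textbf{Keywords:} bi-intuitionistic logic, bi-Heyting algebras, interpolation, amalgamation, undecidability
\end{abstract}

\section{Introduction}

Bi-intuitionistic logic, developed by Rauszer~\cite{Rau74}, adds to intuitionistic logic a connective of \emph{exclusion} that is dual to implication.
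Gor\'e and Shillito~\cite{GS20} showed that its theorems support two consequence relations, a weak and a strong one.
Deakin and Shillito~\cite{DS25} located both in the Leibniz hierarchy.
Using bridge theorems, they then read off from the variety of bi-Heyting algebras that the strong relation has interpolation but no deduction-detachment theorem.

The same bridges serve all consistent axiomatic extensions, the \emph{bi-intermediate logics}.
This raises the question of which of them have interpolation.
Without exclusion the answer is a celebrated theorem of Maksimova~\cite{Mak77}: there are exactly seven such logics, and one can decide whether a given axiom yields one of them.
With exclusion, results have concerned individual logics.
Craig interpolation holds for bi-intuitionistic logic itself~\cite{KO17,LTGC20} and for the logic of chains, in the guise of G\"odel logic with $\Delta$~\cite{BV99}.
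Wolter studied the lattice of bi-intermediate logics~\cite{Wol98} and interpolation in tense logics~\cite{Wol97}.
More recently, the logics of co-trees have been studied in detail~\cite{BMM24,MM24}.
We know of no earlier result on the number of bi-intermediate logics with interpolation, or on the decidability of the property.

We prove three theorems.
\begin{enumerate}
\item Continuum many bi-intermediate logics have \emph{deductive} interpolation, which is the notion called Craig interpolation in~\cite{DS25} (Theorem~\ref{thm:continuum}).
\item Deductive, Craig and Lyndon interpolation are undecidable. So are the deduction-detachment theorem for the strong relation and finite equivalentiality for the weak one (Theorem~\ref{thm:undec}).
\item Exactly six bi-intermediate logics containing $\neg p\lor\neg\neg p$ have Lyndon interpolation. Among the logics of co-trees, and among those of bounded posets, the same list classifies Craig interpolation (Theorem~\ref{thm:six}).
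\end{enumerate}
We do not determine how many logics in the whole lattice have Craig or Lyndon interpolation.

The first two theorems come from coding two-dimensional subshifts in posets of height two that have almost no quotients.
Rigid graphs were used in a similar spirit for the modal logic $\mathsf{KTB}$ in~\cite{KKMS18}.
The form of our undecidability proof goes back to Chagrov~\cite{Cha90}, who treated interpolation above $\mathsf{GL}$; Chen and Takahashi~\cite{CT26} recently proved many properties of transitive tense logics undecidable.
The positive half of the third theorem refines the method of bisimulation products~\cite{Mar98}; for G\"odel logic without exclusion, Lyndon interpolation is due to Kuznets and Lellmann~\cite{KL18}.
Most of the work lies in the negative half.
In the intuitionistic case one can discard unwanted points of an amalgam by passing to an upset.
Exclusion forbids this, so our constructions have to succeed whatever else the amalgam contains.

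Section~\ref{sec:basics} fixes the logics and their semantics.
Sections~\ref{sec:cont} and~\ref{sec:undec} prove the first two theorems.
Section~\ref{sec:pos} establishes Lyndon interpolation for the six logics, and Section~\ref{sec:neg} shows that the list is complete.
We conclude in Section~\ref{sec:concl}.

\section{Basics of bi-intermediate logics}\label{sec:basics}

In this section we recall the interpolation properties and the duality we work with.
We then derive the semantic consequence of Lyndon interpolation needed later.

\subsection{Logics and interpolation}

Formulas are built with $\top,\bot,\land,\lor,\to$ and exclusion, written $-$.
We put $\neg\phi:=\phi\to\bot$ and $\wneg\phi:=\top-\phi$.
A \emph{bi-intermediate logic} $\Lg$ is the set of formulas valid in a nontrivial variety $\V$ of bi-Heyting algebras, and we attribute properties of $\Lg$ to $\V$ as well.
We write $\Gamma\vdash_w\phi$ if $\bigwedge\Gamma_0\to\phi\in\Lg$ for a finite $\Gamma_0\subseteq\Gamma$, and $\Gamma\vdash_s\phi$ if $\{(\DN)^n\gamma\mid\gamma\in\Gamma,\ n\geq0\}\vdash_w\phi$.
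The polarity of an occurrence is reversed by the first argument of $\to$ and by the second argument of $-$.

\begin{definition}
A logic $\Lg$ has \emph{deductive interpolation} if $\phi\vdash_s\psi$ implies $\phi\vdash_s\chi$ and $\chi\vdash_s\psi$ for some $\chi$ in the variables common to $\phi$ and $\psi$.
It has \emph{Craig interpolation} if the same holds for $\vdash_w$.
It has \emph{Lyndon interpolation} if, for $\vdash_w$, one can moreover choose $\chi$ so that each variable occurring positively (negatively) in it does so in both $\phi$ and $\psi$.
\end{definition}

Lyndon interpolation implies Craig interpolation, which implies deductive interpolation.
The last is equivalent to amalgamation for $\V$; see~\cite{CP99} and~\cite[Section 5.1]{DS25}.

\subsection{Duality}

The upsets of a poset $X$ form a bi-Heyting algebra $\Up(X)$, in which
\begin{equation}\label{eq:ops}
U\to U'=X\setminus\dn(U\setminus U'),\qquad U-U'=\up(U\setminus U').
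\end{equation}
A \emph{morphism} of posets is a map with $f(\up x)=\up f(x)$ and $f(\dn x)=\dn f(x)$ for all $x$.
Distances, degrees and components refer to the comparability graph.
Morphisms map components onto components, and preserve minimal and maximal points.
Two sets are \emph{incomparable} if no point of one is comparable with a point of the other.
We write $\oplus$ for the ordinal sum, with the lower summand first, and $\one$ for the one-point poset.

Bi-Heyting algebras are dual to bi-Esakia spaces, the Priestley spaces in which $\up$ and $\dn$ preserve clopen sets (see~\cite{MM24}).
We call the nonempty ones \emph{spaces}, and require morphisms between spaces to be continuous.
Each point of a space lies between a minimal and a maximal point.
A \emph{$\V$-space} is the dual of a member of $\V$.
Morphic images of $\V$-spaces, and closed unions of their components, are $\V$-spaces.
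For a finite poset $P$ we write $P\in\V$ if $P$ is a $\V$-space.
Amalgamation says that surjective morphisms $X\to C\leftarrow Y$ of $\V$-spaces can be completed to a commuting square by surjective morphisms from a $\V$-space.

A \emph{test} is an expression built from variables by Boolean operations, $\up$ and $\dn$.
Its variables range over the upsets of a poset, or over the clopen upsets of a space.
A component \emph{passes} the test if no value of the test meets it.
By~\eqref{eq:ops}, a test can be rewritten as a Boolean combination of formulas, so its emptiness amounts to finitely many inequalities.
Hence from a test we can compute a formula that is valid in a poset or space exactly when all components pass.

\subsection{Lyndon amalgams}

A \emph{bisimulation} is a set $Z\subseteq X\times Y$, with the product order, whose two projections are morphisms of posets.
A \emph{box} is a set $U\times D$ or $D\times U$, where $U$ is a clopen upset and $D$ is a clopen downset.

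\begin{lemma}\label{lem:LA}
Let $\V$ have Lyndon interpolation.
Let $Z$ be a bisimulation between $\V$-spaces $X$ and $Y$, let $(x_0,y_0)\in Z$, and fix finitely many boxes disjoint from $Z$.
Then there are a $\V$-space $W$ and morphisms $f:W\to X$ and $g:W\to Y$ such that the image of $(f,g)$ avoids the boxes, and $f(w)\geq x_0$ and $g(w)\leq y_0$ for some $w$.
\end{lemma}

\begin{proof}
Take variables $p_A$ and $q_B$ for the clopen upsets of $X$ and $Y$, and a variable $r$ for each box.
Let $\Gamma_1$ consist of the formulas in the $p_A$ true throughout $X$, and $\Gamma_2$ of those in the $q_B$ true throughout $Y$.
For a box $U\times D$, add $p_U\to r$ to $\Gamma_1$ and $r\to q_{Y\setminus D}$ to $\Gamma_2$.
For a box $D\times U$, add $r\to p_{X\setminus D}$ to $\Gamma_1$ and $q_U\to r$ to $\Gamma_2$.
Close both sets under $\land$ and $\DN$.
Interpreting $r$ as $U$ on one side and as the complement of $D$ on the other makes $\Gamma_1$ true throughout $X$ and $\Gamma_2$ true throughout $Y$.

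Suppose that $\gamma_1\land p_A\vdash_w\gamma_2\to q_B$, where $\gamma_i\in\Gamma_i$, $x_0\in A$ and $y_0\notin B$.
A Lyndon interpolant $\chi$ is true at $x_0$ and false at $y_0$.
It contains only variables $r$, those of the first kind positively and those of the second kind negatively.
Along $Z$, truth of the former passes from $X$ to $Y$, and truth of the latter from $Y$ to $X$.
By induction, truth of $\chi$ passes from $x_0$ to $y_0$, a contradiction.

So some prime filter $w$ of the free $\V$-algebra contains $\Gamma_1\cup\Gamma_2$ and all $p_A$ with $x_0\in A$, but no $q_B$ with $y_0\notin B$.
The filter generated by $\Gamma_1\cup\Gamma_2$ is closed under $\DN$, hence determines a congruence.
Let $W$ be the dual of the quotient, and let $f$ and $g$ be dual to $A\mapsto p_A$ and $B\mapsto q_B$.
\end{proof}

\section{Continuum many logics have deductive interpolation}\label{sec:cont}

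In this section we attach a variety to each subshift, and show that minimal subshifts give varieties with amalgamation.

Let $A$ be a finite set of positive integers.
A \emph{subshift} is a closed, translation-invariant set $\Omega\subseteq A^{\Z^2}$.
It is of \emph{finite type} if it is defined by forbidding finitely many finite patterns.
It is \emph{minimal} if it is nonempty and all its orbits are dense.

\subsection{Rigid posets}

Let $S$ be a set with an action of $\Z^2$ and a colouring $\tau:S\to A$.
The graph $G(S)$ has two \emph{hubs} $v^-$ and $v^+$ for each $v\in S$.
We join $v^-$ to $v^+$, $(v+e_1)^+$ and $(v+e_2)^+$ by new paths of lengths $1$, $3$ and $5$, called \emph{threads}.
To each hub we attach pendant paths, called \emph{legs}, of lengths $1$, $2$ and $3$.
To $v^-$ we attach a further leg of length $3+\tau(v)$.
This graph is bipartite, and we view it as a poset of height two in which the $v^-$ are minimal.
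For $\tau\in A^{\Z^2}$ we write $G_\tau$ for $G(\Z^2)$.

Call a poset \emph{small} if it is a chain of one or two points.
Let $\K_\Omega$ consist of the small posets and of the $G(S)$ where $S$ is a single orbit whose configurations $n\mapsto\tau(v+n)$ lie in $\Omega$.

\begin{lemma}\label{lem:rigid}
Let $S$ be a single orbit, and $f$ a morphism from $G(S)$ onto a poset $H$ that is not small.
Then $H\cong G(S')$, and $f$ is induced by an equivariant, colour-preserving map $S\to S'$.
In particular, $\K_\Omega$ is closed under morphic images.
\end{lemma}

\begin{proof}
The map $f$ sends the neighbours of each $x$ onto those of $f(x)$.
So it does not increase degrees, and the image of a leg or thread is a walk that turns back only at vertices of degree $1$.

Suppose $H$ is a path with $m\geq2$ edges.
Following a leg of length $\ell$ from its tip, we see that the distance from the image of its hub to the nearer end of $H$ is the distance from $\ell$ to $m\Z$.
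This cannot be the same for $\ell=1,2,3$.
So $H$ is not a path, and therefore the inner vertices of legs have images of degree $2$.
Legs of different lengths then leave the image of their hub by different edges.
Thus the hubs are exactly the vertices whose images have degree at least $3$.

If the image of a thread turned back, it would retrace its steps to the image of the hub, and the thread would have even length.
So legs map onto legs and threads onto threads, preserving lengths.
Colours and translations are read off from these lengths, and the claim follows.
\end{proof}

\subsection{Axiomatisation}

The next lemma uses a local version of Jankov's formulas~\cite{Jan63}.

\begin{lemma}\label{lem:test}
From the forbidden patterns of a subshift $\Omega$ of finite type one can compute a test that is passed, in any poset or space, exactly by the components belonging to $\K_\Omega$.
\end{lemma}

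\begin{proof}
The test $(p\setminus q)\cap\dn q\cap\up(X\setminus p)$ detects three-point chains.
Another test detects a point comparable with each of eight sets $p_i\setminus\bigcup_{j\neq i}p_j$.
As tests can be combined by union, we may restrict attention to height at most $2$ and degree at most $7$.
There are then finitely many balls of each radius.

A connected poset is in $\K_\Omega$ if and only if each of its points $x$ is \emph{correct} in the following sense.
Either the component of $x$ is small, or all of the following hold:
$x$ is within distance $3+\max A$ of a vertex of degree at least $3$;
if $x$ is such a vertex, it carries the legs and threads of a hub;
and if it is also minimal, the two translations commute at $x$ and no forbidden pattern is read from $x$.
Correctness is decidable from the ball around $x$ of a computable radius $r_0$.

A \emph{local morphism} between balls of radius $r$ is a centre-preserving map satisfying the morphism conditions at all points at distance less than $r$ from the centre.
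Call $r>r_0$ \emph{bad} if some ball of radius $r$, correct up to distance $r-r_0$, has a local morphism to a ball with an incorrect centre.
This is decidable.
If all $r$ were bad, K\"onig's lemma would give a member of $\K_\Omega$ with a morphic image outside $\K_\Omega$.
By Lemma~\ref{lem:rigid}, we can therefore compute an $r$ that is not bad.

Let $R$ be a ball of radius $r$ with an incorrect centre, and take variables $p_y$ for $y\in R$.
Give a point the label $y$ if it lies in exactly those $p_z$ with $z\leq y$.
Let $\alpha_R$ be the test which holds at $x$ when the labels define a local morphism from the ball around $x$ to $R$.
Members of $\K_\Omega$ pass $\alpha_R$ by the choice of $r$.
A component containing $R$ as a ball fails it, since every upset of a finite subposet of a space is the trace of a clopen upset.
The union of the $\alpha_R$ is as required.
\end{proof}

Every subshift $\Omega$ is an intersection of subshifts of finite type.
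So the spaces with all components in $\K_\Omega$ are the spaces of a variety $\V_\Omega$.
For a poset $E$, we have $\Up(E)\in\V_\Omega$ if and only if all components of $E$ are in $\K_\Omega$.

\subsection{Minimal subshifts give amalgamation}

\begin{proposition}\label{prop:minimal}
If $\Omega$ is minimal, then $\V_\Omega$ has amalgamation.
\end{proposition}

\begin{proof}
Let $f:X\to C$ and $g:Y\to C$ be surjective morphisms of $\V_\Omega$-spaces, and let $F$ be a component of $X$.
It suffices to find $E\in\K_\Omega$ with morphisms of posets $E\to F$ and $E\to Y$ that agree over $C$.
Indeed, doing this for all components of $X$ and, symmetrically, of $Y$, we get an amalgam as the algebra of upsets of the disjoint union of the $E$.

Let $H=f(F)$, and let $F'$ be a component of $Y$ over $H$.
If $H$ is not small, choose minimal hubs of $F$ and $F'$ with the same image.
By Lemma~\ref{lem:rigid} the same configuration $\tau$ is read from both, and $E=G_\tau$ works.

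Suppose $H$ is small.
A member of $\K_\Omega$ has at most one morphism to $H$, so agreement is automatic for maps over $H$.
If $F$ or $F'$ is small, one of them maps onto the other and serves as $E$.
Otherwise $F$ is an image of some $G_\tau$, and $F'$ of some $G_\sigma$.
By minimality, there are translates $\sigma_n$ of $\sigma$ converging to $\tau$, and we have morphisms $h_n:G_{\sigma_n}\to F'$.
Each point $x$ of $G_\tau$ belongs, with the same neighbours, to almost all $G_{\sigma_n}$.
Let $h(x)$ be the limit of the $h_n(x)$ along a fixed nonprincipal ultrafilter.
It lies in the closed set $g^{-1}(H)$.

The map $h$ is monotone, because the order of $Y$ is closed.
Suppose that some $y\geq h(x)$ is outside the finite set $h(\up x)$, and choose a clopen set $O\ni y$ missing $h(\up x)$.
As $\dn O$ is a neighbourhood of $h(x)$, the set $h_n(\up x)$ meets $O$ for most $n$.
Since $\up x$ is finite, $h(\up x)$ meets $O$, a contradiction.
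The downward condition is dual.
So $h$ is a morphism and $E=G_\tau$ works.
\end{proof}

\begin{theorem}\label{thm:continuum}
Continuum many varieties of bi-Heyting algebras have amalgamation.
Hence continuum many bi-intermediate logics have deductive interpolation.
\end{theorem}

\begin{proof}
We have $\Up(G_\tau)\in\V_\Omega$ if and only if $\tau\in\Omega$, so different subshifts give different varieties.
There are continuum many minimal subshifts: take the Sturmian subshifts of $\{1,2\}^\Z$ and extend their configurations constantly in the second direction.
\end{proof}

\section{Interpolation is undecidable}\label{sec:undec}

We now add all chains to the varieties of the previous section.
Let $\LC$ be the variety whose spaces have only chains as components.
It has Lyndon interpolation, as we show independently in Theorem~\ref{thm:pos}.

\begin{theorem}\label{thm:undec}
None of the following properties is decidable from a finite axiomatisation of a bi-intermediate logic:
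deductive interpolation, Craig interpolation, Lyndon interpolation, the deduction-detachment theorem for $\vdash_s$, and finite equivalentiality of $\vdash_w$.
\end{theorem}

\begin{proof}
Each of the last two properties holds exactly when $(\DN)^np=(\DN)^{n+1}p$ is valid for some $n$.
For the deduction-detachment theorem, this is Taylor's criterion~\cite{Tay16} combined with the bridge theorem in~\cite[Section 5.3]{DS25}.
For $\vdash_w$, the formulas $(\DN)^n(p\leftrightarrow q)$ are equivalence formulas, and finite equivalentiality means that finitely many of them entail the rest~\cite[Section 4.3]{DS25}.

Let $\Omega$ be of finite type, and let $\alpha$ be the test of Lemma~\ref{lem:test}.
With new variables $p$ and $q$, intersect $\alpha$ with the set of points within distance $2$ of both $p\setminus q$ and $q\setminus p$.
In a component that is not a chain, every point is within distance $2$ of two incomparable points.
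So the new test is passed exactly by chains and by members of $\K_\Omega$.
It defines a variety $\mathcal W$, with an axiom computable from $\Omega$.

If $\Omega=\emptyset$, then $\mathcal W=\LC$, which has all five properties.
Suppose instead that $\tau\in\Omega$.
As $G_\tau$ is infinite, connected and of finite degree, the complement of a minimal point refutes all the identities above.
Moreover, the dual of $\Up(G_\tau)$ has a component that is not a chain.
In an amalgam of this space with the three-point chain over $\one$, a component above it would neither be a chain nor have height at most two.
So $\mathcal W$ lacks amalgamation, and has none of the five properties.
Emptiness of subshifts of finite type is undecidable~\cite{Ber66}.
\end{proof}

\section{Six logics with Lyndon interpolation}\label{sec:pos}

We turn to logics containing $\neg p\lor\neg\neg p$.
This axiom says that every component of a space has a greatest point, or \emph{top}.
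Such a component is closed, hence a space in its own right.
A \emph{co-tree} is a poset with a top in which every $\up x$ is a chain.
We write $\Lambda_m$ for the co-tree consisting of an $m$-point antichain under a top.

\begin{definition}
We define six varieties by a condition on each component of their spaces.
\begin{center}
\begin{tabular}{l l}
$\CL$ & it is a single point\\
$\LC$ & it is a chain\\
$\GD_2$ & it is a co-tree with no continuous morphism onto $\Lambda_3$\\
$\GD$ & it is a co-tree\\
$\Bnd$ & it has a greatest and a least point\\
$\KC$ & it has a greatest point
\end{tabular}
\end{center}
\end{definition}

Here $\GD$ is axiomatised by $(p\to q)\lor(q\to p)$, and $\Bnd$ by weak excluded middle and its dual.
In $\KC$-spaces $\dn\up$ quantifies over a component, so the condition for $\GD_2$ is given by a test.
Finite \emph{binary} co-trees, in which every point has at most two lower covers, are in $\GD_2$: consider a minimal point mapped to the top of $\Lambda_3$.
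The two-point chain, $\Lambda_2$, $\Lambda_3$ and the \emph{diamond} $\one\oplus\Lambda_2$ distinguish the six varieties.

\begin{theorem}\label{thm:pos}
Each of the six varieties has Lyndon interpolation and is generated by its finite members.
The variety $\GD_2$ is generated by the finite binary co-trees.
\end{theorem}

The proof occupies the rest of this section.
Let $\V$ be one of the six varieties, and suppose that $\phi$ and $\psi$ have no Lyndon interpolant.
We refute $\phi\to\psi$ in a poset whose algebra of upsets is in $\V$.

\subsection{A canonical bisimulation}

Let $\mathcal L$ be the set of formulas meeting the polarity conditions on an interpolant, and let $\mathcal L'$ be defined with the polarities exchanged.
Let $X$ be the space of prime theories of $\V$, and put
\[
Z=\{(a,b)\in X\times X\mid a\cap\mathcal L\subseteq b\text{ and }b\cap\mathcal L'\subseteq a\}.
\]

\begin{lemma}
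$Z$ is a bisimulation, and contains a pair $z_0=(a_0,b_0)$ with $\phi\in a_0$ and $\psi\notin b_0$.
\end{lemma}

\begin{proof}
Let $(a,b)\in Z$, $\theta\in a'\cap\mathcal L$ and $\eta\in\mathcal L'\setminus a'$.
If $a\leq a'$, then $\theta\to\eta\in\mathcal L'\setminus a$, so $\theta\to\eta\notin b$.
If $a'\leq a$, then $\theta-\eta\in\mathcal L\cap a$, so $\theta-\eta\in b$.
By compactness there is $b'$, respectively above or below $b$, with $(a',b')\in Z$.
Moves of $b$ are symmetric.

As there is no interpolant, some $b_0$ omits $\psi$ and contains all consequences of $\phi$ in $\mathcal L$.
Then some $a$ contains $\phi$ and omits $\mathcal L\setminus b_0$.
For $\eta\in b_0\cap\mathcal L'$ and $\theta\in\mathcal L\setminus b_0$, the formula $\eta\to\theta$ is in $\mathcal L\setminus b_0$, hence not in $a$.
By compactness, $(a_0,b_0)\in Z$ for some $a_0\geq a$.
\end{proof}

Let $\Sigma$ be the set of subformulas of $\phi$ and $\psi$.
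The \emph{type} of $a\in X$ is $a\cap\Sigma$, and the type of a pair is its pair of types.
It suffices to find a poset $D$ with $\Up(D)\in\V$, labelled by pairs from $Z$ including $z_0$, such that each coordinate defines a valuation under which the true members of $\Sigma$ are given by the types.
Indeed, make $p$ true at a point labelled $(a,b)$ if
\begin{center}
$p$ occurs positively in $\phi$ and $p\in a$, \quad or \quad $p$ occurs negatively in $\psi$ and $p\in b$.
\end{center}
By the definition of $Z$, a true variable is in $a$ if it occurs negatively in $\phi$, and is in $b$ if it occurs positively in $\psi$.
By monotonicity, $\phi$ is true and $\psi$ is false at $z_0$.

For $\CL$, $\Bnd$ and $\KC$, let $D$ consist of the pairs in $Z$ whose coordinates lie in the components of $a_0$ and $b_0$.
Moving first one coordinate and then the other shows that the pair of tops is in $D$, and likewise for least points.
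These three varieties are generated by their finite members by the usual filtration, which orders the types of a component by inclusion and preserves greatest and least points.

\subsection{Unravelling into co-trees}

Now let $\V$ be $\LC$, $\GD_2$ or $\GD$.
Say that $a'\leq a$ is a \emph{step} if every point of $[a',a]$ has the type of $a'$ or of $a$.
A step in $Z$ is an inequality that is a step in both coordinates.

\begin{lemma}\label{lem:steps}
Any two comparable pairs in $Z$ are joined by a finite chain of steps in $Z$.
\end{lemma}

\begin{proof}
Let $(a',b')\leq(a,b)$ and $x\in[a',a]$.
Choose $y\geq b'$ with $(x,y)\in Z$.
Either $y\leq b$ or $y>b$.
In the second case $(x,b)\in Z$, as $x\cap\mathcal L\subseteq a\cap\mathcal L\subseteq b$ and $b\cap\mathcal L'\subseteq y\cap\mathcal L'\subseteq x$.
So we can insert a pair with first coordinate $x$, and similarly for the second coordinate.
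Insert points of new types until none remain.
\end{proof}

An \emph{exit} of $z\in Z$ is the lower end of a type-changing step from some $z'\leq z$ of the same type as $z$.
A \emph{demand} of $z$ is a formula $\alpha-\beta\in\Sigma$ belonging to a coordinate of $z$ that does not itself contain $\alpha$ and omit $\beta$.
A pair \emph{meets} the demand if the formula belongs to its corresponding coordinate.
Every demand is met by an exit: move down to a witness, apply Lemma~\ref{lem:steps}, and take the first change of type.
In $\LC$ every witness is comparable with the lower end of any step, so any step down from $z$, and any exit, meets all demands.

\begin{lemma}
In $\GD_2$, at most two exits are needed to meet all demands of a pair.
\end{lemma}

\begin{proof}
For $a\in X$, let $\Ex(a)$ be the set of types, other than that of $a$, reached by a step down from $a$.
It can only shrink as $a$ moves down within its type.
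Call $a$ \emph{settled} if it cannot shrink any further.
Each point is above a settled point of the same type.

We first show that $|\Ex(a)|\leq2$ for settled $a$.
Otherwise take distinct $s_1,s_2,s_3\in\Ex(a)$, and work in the component of $a$.
Let $K$ be the set of settled points with the same type and the same set $\Ex$ as $a$.
Let $A_i$ be the set of points of type $s_i$ one step below $K$.
These sets are definable from the types by $\up$, $\dn$ and Boolean operations, so they are clopen, and the $A_i$ are pairwise incomparable.
Let $x$ be above two of the $A_i$.
If $x\notin\up K$, then $x$ lies inside both steps, so it has the type of $a$ and belongs to $K$, which is absurd.
Hence $x$ lies in $T=\up A_1\cap\up A_2\cap\up A_3$.
Since principal upsets are chains, $\dn(\up A_1\setminus T)$ and $\dn(\up A_2\setminus T)$ are disjoint, miss $A_3$, and are closed under comparability outside $T$.
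These two sets, the rest of the complement of $T$, and $T$ itself are the fibres of a morphism onto $\Lambda_3$.
This is a contradiction.

Now consider $z=(a,b)$.
If one exit keeps the first type and another keeps the second, these two suffice.
So suppose, by symmetry, that all exits change the second type.
Move $b$ down to a settled point of its type.
By Lemma~\ref{lem:steps}, the type of the pair does not change.
The second types of the exits are then exactly the members of $\Ex(b)$, again by Lemma~\ref{lem:steps}.
If some exit keeps the first type, add to it an exit for the other member of $\Ex(b)$, if there is one.
Otherwise we can make $a$ settled as well.
The types of the exits then form a relation between $\Ex(a)$ and $\Ex(b)$ with full projections.
Both sets have at most two members, so two exits cover them.
\end{proof}

To build $D$, start with a chain of steps from the pair of tops down to $z_0$.
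For $\GD$ and $\GD_2$, give each node of this chain an additional lower cover with the same label.
Below each additional node attach exits meeting all its demands, at most two in the case of $\GD_2$, and continue recursively.
For $\LC$, extend the chain below $z_0$ by one exit at a time.
Types decrease, so the result is a finite co-tree, binary co-tree or chain.

Truth agrees with the types, by induction on $\Sigma$.
An implication missing from a type is refuted at that node or is missing at its upper cover, by the definition of a step.
An exclusion in a type is witnessed at that node or belongs to the type of a lower cover.
The converse directions follow from monotonicity of the types.
This proves Lyndon interpolation.
Taking $\phi=\top$ shows that every non-theorem $\psi$ fails in such a finite $D$, which completes the proof of Theorem~\ref{thm:pos}.

\section{The six logics are the only ones}\label{sec:neg}

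In this section $\V$ is a subvariety of $\KC$ with amalgamation.
We first treat co-trees.
For the remaining varieties we obtain successively the diamond, posets made of parallel chains, and all finite posets permitted by the list.

\subsection{Clocks and signals}

A \emph{clock} on a space is a morphism onto a finite chain, and its fibres are \emph{layers}.
A \emph{signal} on a clopen set is a continuous map to a finite set that takes equal values at comparable points.
After amalgamating, we pull back all sets, clocks and signals and keep their names.
Their properties persist, because preimages under morphisms commute with $\up$ and $\dn$.
Passing to a component, we may assume that each space has a top.

\begin{lemma}\label{lem:glue}
Let $P\to C\leftarrow Q$ be surjective morphisms of finite posets in $\V$.
If over each point of $C$ one of the two fibres is a singleton, then $P\times_CQ\in\V$.
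\end{lemma}

\begin{proof}
An amalgam maps monotonically to $P\times_CQ$.
Every pair is determined by one of its coordinates, so it is reached by a move in that coordinate.
Thus the map is a surjective morphism.
\end{proof}

Taking for $C$ the two-point chain, we see that
\begin{equation}\label{eq:sum}
P\oplus\one\in\V\ \text{ and }\ \one\oplus Q\in\V\quad\text{imply}\quad P\oplus Q\in\V
\end{equation}
for nonempty finite $P$ and $Q$.
So if $\V$ contains the three-point chain, it contains all finite chains.
In that case we can \emph{subdivide} any layer of a clock, by amalgamating with a longer chain.

\begin{lemma}\label{lem:swap}
Let $X$ be a $\V$-space with a top, and $N$ a nonempty clopen downset with $\up N\neq X$.
Then $\Lambda_2\in\V$.
Moreover, some $\V$-space has two morphisms onto $X$ under which the preimages of $N$ are incomparable and together contain all minimal points.
\end{lemma}

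\begin{proof}
Put $Y_1=X\setminus\up N$ and $Y_0=X\setminus\up Y_1$.
These are the fibres over the minimal points of a morphism onto $\Lambda_2$.
The set $Y_0$ contains $N$ and has the same minimal points.
Amalgamate this morphism with its composite with the nontrivial automorphism of $\Lambda_2$.
\end{proof}

In particular, $\Lambda_2\in\V$ unless $\V\subseteq\Bnd$.

\subsection{Varieties of co-trees}

\begin{proposition}\label{prop:cotrees}
A nontrivial $\V\subseteq\GD$ with Craig interpolation is $\CL$, $\LC$, $\GD_2$ or $\GD$.
\end{proposition}

\begin{proof}
Suppose $\V\neq\CL$.
Then $(p\land\wneg p)\to(q\lor\neg q)$ is not valid, since neither $\bot$ nor $\top$ is an interpolant.
The points refuting it directly form a nonempty convex clopen set $K$ containing no minimal or maximal point of its space.
Applying Lemma~\ref{lem:swap} to $\dn K$ if necessary, and taking the union of the two copies of $K$, we may assume that all minimal points are in $\dn K$.
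As principal upsets are chains, every point is then comparable with a point of $K$.
So $K$ is the middle layer of a three-layer clock, and $\LC\subseteq\V$.

Suppose $\Lambda_m\in\V$.
Take a chain with layers $1,\dots,h+1$.
For each $i\leq h$, amalgamate with $\Lambda_m$ over the two-point chain to get an $m$-valued signal $x_i$ on the first $i$ layers.
Each point of layer $i+1$ is above points with every value of $x_i$.
These can be taken in layer $i$, because principal upsets are chains.
Hence sending a point of layer $i$ to $(x_i,\dots,x_h)$ is a morphism onto the complete $m$-ary co-tree.
Every finite co-tree with at most $m$ lower covers at each point is an image of such a co-tree.

If $\V\neq\LC$, then $\Lambda_2\in\V$, so $\GD_2\subseteq\V$ by Theorem~\ref{thm:pos}.
If also $\V\neq\GD_2$, then $\Lambda_3\in\V$.
Map $\Lambda_m$ and $\Lambda_3$ onto $\Lambda_2$, with fibres of sizes $(m-1,1)$ and $(1,2)$ over the minimal points.
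Lemma~\ref{lem:glue} gives $\Lambda_{m+1}$.
So all $\Lambda_m$ are in $\V$, and $\V=\GD$.
\end{proof}

\subsection{Obtaining the diamond}

\begin{proposition}\label{prop:diamond}
Suppose $\V\not\subseteq\GD$.
If $\V\subseteq\Bnd$ or $\V$ has Lyndon interpolation, then $\V$ contains the diamond.
\end{proposition}

\begin{proof}
It suffices to find a $\V$-space with a top and incomparable clopen sets $L$ and $R$ such that every minimal point is in $\dn L\cap\dn R$.
Indeed, write $A^\perp$ for the complement of $\up A\cup\dn A$.
Replace $R$ by $L^\perp$, and then $L$ by $R^\perp$.
Each remaining point is below both sets or above both, and this defines a morphism onto the diamond.

Since $\V\not\subseteq\GD$, some $\V$-space $X$ with a top has incomparable clopen sets $L_0$ and $R_0$ with $B=\dn L_0\cap\dn R_0\neq\emptyset$.
If $X$ has a least point we are done.
So assume that $\Lambda_2\in\V$ and that $\V$ has Lyndon interpolation.
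Put
\[
M=\up B\cap\dn(L_0\cup R_0),\qquad N=\dn M,\qquad F=N\setminus M.
\]
Then $B$ and $F$ are disjoint downsets containing all minimal points of $N$.
On $N\setminus B$, membership in $\dn L_0$ is a signal $s$ with values in $\Z_2$.
Every point of $B$ is below points with both values.

\emph{Step 1: preparation.}
Let $S=\up N\setminus N$ and $O=X\setminus\up N$.
We arrange that:
\begin{enumerate}
\item[(i)] every point of $S$ is above a point of $O$;
\item[(ii)] $N$ has a clopen relative upset $E\subseteq M$ such that every point of $B$ is below a point of $B\cap E$ and above a point of $B\setminus E$.
\end{enumerate}
For (i), note that $S$ is the upper layer of a two-layer clock.
Amalgamating with $\Lambda_2$ gives a two-valued signal outside $S$, with both values below each point of $S$.
Restrict $N$, $M$, $F$ and $B$ to one value of this signal that occurs in $B$.
For (ii), relate $x$ to a point $t$ of the chain $0<1<2$ unless $x\in\up B\setminus B$ and $t<2$.
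This is a bisimulation whose complement is a box.
Apply Lemma~\ref{lem:LA}, and put $E=N\cap\up(B\cap\{t\geq1\})$.

\emph{Step 2: a bisimulation of $X$ with itself.}
Let $Z_0$ be the set of $(x,y)\in N\times N$ such that
\[
\text{(a) } x\in F\Rightarrow y\notin\up F,\qquad
\text{(b) } y\in F\Rightarrow x\notin\up F,\qquad
\text{(c) } x\in B\Rightarrow y\notin E.
\]
A move within $N$ that violates a condition is answered as follows.
\begin{center}
\begin{tabular}{l l l}
move & violation & answer\\ \hline
$x$ up & (b) & move $y$ up into $M$\\
$y$ up & (a) or (c) & move $x$ up into $M\setminus B$\\
$x$ down & (a) or (c) & here $y\in M$; move it down into $B\setminus E$\\
$y$ down & (b) & here $x\in M$; move it down into $B$
\end{tabular}
\end{center}
In the first two rows the resulting pair lies in $(M\setminus B)\times M$, and in all rows it lies in $Z_0$.
Let $Z=Z_0\cup(S\times S)\cup(O\times X)\cup(X\times O)$.
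An upward move into $S$ is answered by the top, and a downward move from $S\times S$ by a move into $O$, using (i).
All other moves need no answer.
So $Z$ is a bisimulation.
It avoids the boxes
\[
S\times N,\quad N\times S,\quad F\times\up F,\quad \up F\times F,\quad B\times\up E.
\]

\emph{Step 3: the amalgam.}
Apply Lemma~\ref{lem:LA} to a pair in $B\times(B\setminus E)$, obtaining $f,g:W\to X$.
The downset $N^*=f^{-1}(N)\cap g^{-1}(N)$ is nonempty, by the first box.
By the first two boxes, an upward move from $N^*$ that keeps one coordinate in $N$ keeps both there.

Consider the signal $sf+sg$ on the part of $N^*$ where it is defined, and let $w$ be minimal in $N^*$.
If $g(w)\in F$, then $f(w)\in B$, and moving the first coordinate up gives both values.
If $g(w)\in B$, first move the second coordinate up into $B\cap E$.
The first coordinate is then in $N\setminus B$, and moving the second one further gives both values.
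So the two fibres of the signal are incomparable subsets of $N^*$, and each minimal point of $N^*$ is below both.
If $\up N^*\neq W$, apply Lemma~\ref{lem:swap} and take the unions of the two copies of these fibres.
\end{proof}

\subsection{Obtaining parallel chains}

Let $H_{m,n}$ be the disjoint union of $m$ chains with $n$ points each.
Let $K_{I,J}$ be the ordinal sum of the antichains $I$ and $J$.
We name the points of $K_{2,2}$ so that $l,r<t_0,t_1$.
An amalgam only lets us control one coordinate at a time.
As in Step 3, we overcome this by adding two signals, one of which stays constant during the move we need.

\begin{lemma}\label{lem:hex}
If $\V$ contains the diamond, then $\one\oplus H_{m,n}\oplus\one\in\V$ for all $m,n\geq1$.
\end{lemma}

\begin{proof}
The diamond maps onto the three-point chain, so $\V$ contains all finite chains.
Call a clopen subset $E$ of $K$ \emph{initial} if it is a downset of $K$ and $K\subseteq\up E$.
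Initial sets are closed under finite intersections.
Call $K$ \emph{$m$-rich below $T$} if it has a signal with values in $\Z_m$ and an initial set $E$ such that every point of $T$ is above points of $K\setminus E$ with all values.
Consider two statements.
\begin{enumerate}
\item[(A$_m$)] Some $\V$-space has a clock $B<K<T$ with $K$ $m$-rich below $T$.
\item[(B$_m$)] Some $\V$-space maps onto the diamond, with fibres $B<L,R<T$ and with $L$ $m$-rich below $T$.
\end{enumerate}
The four-point chain gives (A$_1$).
Amalgamating a space as in (B$_m$) with its mirror image over the diamond gives (A$_{2m}$).

We show that (A$_m$) implies (B$_m$).
By~\eqref{eq:sum}, $\one\oplus K_{2,2}\oplus\one\in\V$.
For $j=0,1$ this poset has a three-layer clock with middle layer $\{l,t_j\}$.
Amalgamate over each of these clocks with a space as in (A$_m$), obtaining signals $x_j$ and initial sets $E_j$.
On the fibre $L$ over $l$, take the signal $x_0+x_1$ and the initial set $E_0\cap E_1$.
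A point over $t_1$ is above points outside $E_0$ with all values of $x_0$.
These lie in $L$, and have the same value of $x_1$ as the given point.
The case of $t_0$ is symmetric.
Collapsing $t_0$ and $t_1$ to the top gives (B$_m$).
Since values can be merged, (B$_m$) holds for all $m$.

Next, amalgamate over the diamond a space as in (B$_m$) with one given by the order dual of (B$_1$), the latter applied to $R$.
The argument above is self-dual, so such a space exists.
This yields an initial set $E$ of $L$, and a final set $U$ of $R$ such that $B\subseteq\dn(R\setminus U)$.
Subdivide $L\cup R$ into layers $M_1<M_2$, and put
\[
K'=(E\cap M_1)\cup(R\setminus(U\cap M_2)),\qquad K=(L\cup R)\setminus K'.
\]
Then $B<K'<K<T$ is a clock.
Extend the signal by $0$ on $R$.
Every point of $T$ is above points of $K$ with all values.

Subdividing $K'$ and $T$, we get a clock with layers $-1,0,\dots,n+2$ and a signal $y$ on layers $0,\dots,n$, such that every point of layer $n+1$ is above all values of $y$ in layer $n$.
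Dually, we get a signal $x$ on layers $1,\dots,n+1$ such that every point of layer $0$ is below all values of $x$ in layer $1$.
Amalgamate the two over the clock.
The clock and the signal $x+y$ on layers $1,\dots,n$ define a morphism onto $\one\oplus H_{m,n}\oplus\one$.
\end{proof}

\begin{lemma}\label{lem:open}
If $\V$ has Lyndon interpolation and contains the diamond and $\Lambda_2$, then $H_{m,n}\oplus\one\in\V$ for all $m,n\geq1$.
\end{lemma}

\begin{proof}
The case $m=1$ is clear, and it suffices to pass from $m$ to $2m$.
By~\eqref{eq:sum}, $P=K_{2,2}\oplus\one\in\V$.
Number the levels of $H_{m,2}\oplus\one$ by $0,1,2$.
Relate $r$ to level $0$, the point $l$ to levels $0$ and $1$, the point $t_0$ to level $1$, and both $t_1$ and the top to level $2$.
This is a bisimulation whose complement is a union of four boxes.
By Lemma~\ref{lem:LA} we get a space over $P$, with a signal over $\{l,r,t_0\}$, in which each point over $t_1$ is above points of level $1$ with all $m$ values.
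These points lie over $l$, and level $0$ is initial in that fibre.

Repeat this with $t_0$ and $t_1$ exchanged and with $l$ and $r$ exchanged, and amalgamate the four spaces over $P$.
Adding signals as in Lemma~\ref{lem:hex}, we find that the part over $\{l,r\}$ is $2m$-rich below the rest, with some initial set $E$.
Subdivide this part into $M_1<M_2$.
Then $E\cap M_1$, the remainder of this part, and the rest of the space form a clock.
Subdividing its first layer gives a morphism onto $H_{2m,n}\oplus\one$ for $n\geq2$, and $n=1$ follows.
\end{proof}

\subsection{Obtaining all finite posets}

We treat two cases at once.
In the \emph{closed case} put $\widehat P=\one\oplus P\oplus\one$, and in the \emph{open case} put $\widehat P=P\oplus\one$.
Assume that $\V$ contains all $\one\oplus H_{m,n}\oplus\one$ and all $\widehat H_{m,n}$.

A finite poset is \emph{graded} if all its maximal chains have the same length.
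We \emph{add stems} to it by putting a new chain below each minimal point and above each maximal point, keeping it graded.
The \emph{inner layers} of a clock are all but the last in the open case, and all but the first and the last in the closed case.

\begin{definition}
A graded poset $P$ is \emph{available} if, for stems of any positive lengths, some $\V$-space has a clock such that the union of its inner layers has a morphism to $P$ with stems, matching layers with levels.
We call the values of this morphism \emph{labels}.
\end{definition}

By~\eqref{eq:sum}, $\widehat K_{I,J}$ with stems is in $\V$, so $K_{I,J}$ is available.
For graded $P$ and $Q$, let $P*Q$ be the graded subposet $(P\times\min Q)\cup(\max P\times Q)$ of $P\times Q$.

\begin{lemma}\label{lem:splice}
If $P$ and $Q$ are available, so is $P*Q$.
\end{lemma}

\begin{proof}
Choose stems that align the last level of $P$ with the first level of $Q$, and amalgamate over the clock.
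Between two consecutive layers at least one label runs along a stem, so a move of the other label determines the pair.
\end{proof}

Let $T_h$ be the binary tree with levels $0,\dots,h$ and with its root at the bottom.
Let $X_{h,m}$ consist of the pairs $(t,e)$, where $t\in T_h$ and $e$ assigns a value in $\Z_m$ to each node outside $\dn t$.
Put $(t,e)\leq(t',e')$ if $t\leq t'$ and $e'$ is a restriction of $e$.

\begin{lemma}\label{lem:X}
Each $X_{h,m}$ is available.
Moreover $\widehat C\in\V$, where $C=X_{1,2}$ is the cycle with eight points.
\end{lemma}

\begin{proof}
The tree $T_h$ is available by Lemma~\ref{lem:splice}, applied to copies of $K_{1,2}$.
Take a space witnessing this, and let $t$ be a node with parent $p$.
Let $T$ consist of the last layer and the points with labels in $\up t$.
Let $K$ consist of the other points whose label is maximal or in $\up p$, and let $E$ be the rest of the inner layers.
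Then $E<K<T$, preceded by the first layer in the closed case, is a clock.
Amalgamating with $\widehat H_{m,2}$ over it gives a signal $e(t)$ on $E\cup K$.
Each point labelled $t$ is above points of $K$ with all values of $e(t)$, and these must be labelled $p$.
Do this for every $t$ other than the root.
On moving down from $t$ to $p$, only $e(t)$ becomes newly defined and the other signals are unchanged.
So $X_{h,m}$ is available.

The group $\Z_4$ acts on $C$ by rotations, transitively on each level.
Take a space witnessing that $C$ is available.
Amalgamate it with some $\widehat H_{4,n}$ to get a signal $\rho$ on the inner layers other than the last one and, in the closed case, the first one.
On these layers, rotate the label by $\rho$.
A point of the next layer is above all values of $\rho$ on its own stem, hence above all rotated labels.
In the closed case the dual holds at the bottom.
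Collapsing stems gives a morphism onto $\widehat C$.
\end{proof}

Let $P$ and $Q$ be graded, let $I$ and $J$ be finite sets with at least three members, and let $A=\Z_2^k$.
Given any function $g:(\min Q\times I)\times(\max P\times J)\to A$, we define a graded poset $P*_gQ$.
It consists of \emph{lower copies} of $P$, indexed by $(\mu,i,s)\in\min Q\times I\times A$, and \emph{upper copies} of $Q$, indexed by $(\nu,j,s')\in\max P\times J\times A$.
The point $\nu$ of the copy $(\mu,i,s)$ is covered by the point $\mu$ of the copy $(\nu,j,s')$ exactly when
\[
s+s'=g(\mu,i,\nu,j).
\]

\begin{lemma}\label{lem:twist}
If $P$ and $Q$ are available, so is $P*_gQ$.
\end{lemma}

\begin{proof}
For $A=0$ this poset is $P*K_{I,J}*Q$.
Realise it as in Lemma~\ref{lem:splice}, using the finite poset $\widehat K_{I,J}$ with stems for the middle factor.
Let the stems of $P$ and $Q$ run one layer beyond those of $K_{I,J}$ at the top, and in the closed case also at the bottom.
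Take the layers of $K_{I,J}$ with stems as inner layers.
Each later point is then above all indices $j$ for some fixed $\nu$, and dually for earlier points.

Call $\alpha:\min Q\times I\to\Z_2$ \emph{mixed} if no $\alpha(\mu,\cdot)$ is constant, and likewise for $\beta:\max P\times J\to\Z_2$.
A pair of mixed functions defines a morphism of the space onto $\widehat K_{2,2}$, by applying $\alpha$ on the lower copies and $\beta$ on the upper ones.
The cycle $C$ is the double cover of $K_{2,2}$ given by $(a,s)<(b,s')$ if and only if $s+s'=ab$.
Amalgamating with $\widehat C$ therefore gives signals $s$ and $s'$ on the two halves, such that $s+s'=\alpha\beta$ for comparable points.

As $|I|,|J|\geq3$, the mixed functions span all $\Z_2$-valued functions.
So $g$ is a sum of terms $\alpha\beta\gamma$ with $\alpha,\beta$ mixed and $\gamma\in A$.
Obtain signals for each term, and add them with the coefficients $\gamma$.
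The resulting labelling by $P*_gQ$ is monotone.
It is a morphism, because each cover of a label is determined by its image in $P*K_{I,J}*Q$.
\end{proof}

Now fix a finite poset $R$ with top $1$.
A monotone map $c:P\to R$ is a \emph{lower colouring} if, for every $x$, we have $c(\dn x)=\dn c(x)$ and some maximal point above $x$ has the colour of $x$.
\emph{Upper colourings} are defined dually.

\begin{lemma}\label{lem:colour}
There are available posets $X$ and $Y$ with the following property.
For all $p\in R$, $\nu\in\max X$ and $\mu\in\min Y$, some lower colouring of $X$ sends $\nu$ to $p$, and some upper colouring of $Y$ sends $\mu$ to $p$.
\end{lemma}

\begin{proof}
Take $X=X_{h,m}$ with $h=m=|R|$.
For $q\in R$, let $\lambda_q$ map $\Z_m$ onto $\dn q\setminus\{q\}$, or onto $\{q\}$ if $q$ is minimal.
Let $t_0<\dots<t_h$ be the branch of $\nu$.
Put $c(t_h,e)=p$, and put $c(t_{i-1},e)=\lambda_q(e(t_i))$, where $q$ is the colour of the upper cover over $t_i$.
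For $t$ leaving the branch at $t_i$, define $c(t,e)$ from $e(t_{i+1}),\dots,e(t_h)$ in the same way as over $t_i$.
Colours over $t_0$ are minimal, so $c(\dn x)=\dn c(x)$ by induction.
Leaving the branch preserves the colour up to a maximal point.
Thus $c$ is a lower colouring.

We construct $Y_k$ that works for all $p$ such that chains in $\up p$ have at most $k$ points.
Then $Y=Y_{|R|}$ will do.
The constant colouring handles $p=1$, so take $Y_1=\one$.
Given $Y_k$, let $|I|=|R|+2$.
Let $J=A$ be a finite field of characteristic $2$ with an injection $\langle\cdot,\cdot\rangle:\min Y_k\times I\to A$.
Put $Y_{k+1}=\one*_gY_k$, where $g(\mu,i,j)=j\langle\mu,i\rangle$.
Two distinct upper copies are above at most one common minimal point, since two distinct lines meet at most once.

Let $x=(\mu,i,s)$ be a minimal point, let $p\neq1$, and let $p_1,\dots,p_r$ be the points strictly above $p$.
Choose $r$ upper copies above $x$, and give them upper colourings sending $\mu$ to $p_1,\dots,p_r$ respectively.
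Colour all other copies by $1$, and colour $x$ by $p$.
Any other minimal point is below at most one chosen copy.
Give it the colour of its cover in that copy, or the colour $1$ if there is none.

This map is monotone and sends principal upsets onto principal upsets.
A minimal point of a chosen copy shares its colour with each of its lower covers other than $x$.
A minimal point of any other copy has $|I|>r$ lower covers, so one of them is below no chosen copy and has colour $1$.
Hence we have an upper colouring.
\end{proof}

\begin{proposition}\label{prop:all}
In the open case, $\V$ contains every finite poset with a top.
In the closed case, it contains every finite poset with a top and a least point.
\end{proposition}

\begin{proof}
Let $R$ be such a poset, and take $X$ and $Y$ from Lemma~\ref{lem:colour}.
Let $\mathcal C$ be the set of lower colourings of $X$, and $\mathcal D$ the set of upper colourings of $Y$.
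Choose $A=\Z_2^k$ with $|A|\geq|\mathcal C|+2$, and a family $(d_j)_{j\in J}$ listing each member of $\mathcal D$ exactly $|A|$ times.
For $\mu\in\min Y$, let $I_\mu$ be the set of pairs of maps $\pi:A\to\mathcal C$ and $u:\max X\times J\to A$ such that:
\begin{enumerate}
\item[(a)] $\pi(u(\nu,j))(\nu)=d_j(\mu)$ for all $\nu$ and $j$;
\item[(b)] $u(\nu,\cdot)$ is onto $A$ for each $\nu$.
\end{enumerate}
We claim that:
\begin{enumerate}
\item[(c)] for all $\nu$, $j$ and $s'\neq0$, some $(\pi,u)\in I_\mu$ has $\pi(u(\nu,j)+s')(\nu)=1$.
\end{enumerate}
Choose a surjective $\pi$ with $\pi(0)(\nu)=d_j(\mu)$ and $\pi(s')(\nu)=1$.
For each $\nu'\in\max X$ and $p\in R$, the set $\{j'\mid d_{j'}(\mu)=p\}$ has at least $|A|$ members, and $\{s\mid\pi(s)(\nu')=p\}$ is nonempty.
Let $u(\nu',\cdot)$ map the former onto the latter, with $u(\nu,j)=0$.
This proves (c).

Let $I$ be a finite set with $|I|\geq3$ and a surjection $i\mapsto(\pi_{\mu i},u_{\mu i})$ onto each $I_\mu$.
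Put $g(\mu,i,\nu,j)=u_{\mu i}(\nu,j)$.
In $X*_gY$, colour the lower copy $(\mu,i,s)$ by $\pi_{\mu i}(s)$, the upper copy $(\nu,j,0)$ by $d_j$, and all other upper copies by $1$.
The colouring is monotone by (a).
Each maximal point of a lower copy has an upper cover of the same colour, by (a) and (b).
Each minimal point of an upper copy has a lower cover of the same colour, by (a) and (c).
By the definitions of lower and upper colourings, we have a morphism $X*_gY\to R$.

Take a space witnessing that $X*_gY$ is available.
Colour its inner layers through their labels, its last layer by $1$ and, in the closed case, its first layer by the least point of $R$.
Maximal labels have colour $1$, so every point of the last layer is above all colours.
The dual holds in the closed case.
This gives a morphism onto $R$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:six}
Exactly six bi-intermediate logics containing $\neg p\lor\neg\neg p$ have Lyndon interpolation: those of $\CL$, $\LC$, $\GD_2$, $\GD$, $\Bnd$ and $\KC$.
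A nontrivial subvariety of $\GD$ or of $\Bnd$ has Craig interpolation if and only if it is on this list.
\end{theorem}

\begin{proof}
The six have Lyndon interpolation by Theorem~\ref{thm:pos}.
Conversely, subvarieties of $\GD$ are covered by Proposition~\ref{prop:cotrees}.
So let $\V\not\subseteq\GD$, and suppose that $\V$ has Lyndon interpolation, or is contained in $\Bnd$ and has amalgamation.
It contains the diamond by Proposition~\ref{prop:diamond}.
By Lemma~\ref{lem:hex}, Proposition~\ref{prop:all} and Theorem~\ref{thm:pos}, it contains $\Bnd$.
If $\V\neq\Bnd$, then $\Lambda_2\in\V$ by Lemma~\ref{lem:swap}.
Lemma~\ref{lem:open}, Proposition~\ref{prop:all} and Theorem~\ref{thm:pos} then give $\V=\KC$.
\end{proof}

\section{Conclusion}\label{sec:concl}

Adding exclusion destroys both the finiteness and the decidability in Maksimova's theorem.
Continuum many logics have deductive interpolation already at height two, and no algorithm recognises any of the three interpolation properties.

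Under weak excluded middle the Lyndon property still has a finite classification, and by order duality the same holds for the logics of rooted frames.
The list includes the logic of finite binary co-trees, a relative of the Gabbay--de~Jongh logic of finite binary trees~\cite{GdJ74}, although the latter is not on Maksimova's list.

Two questions remain open.
We do not know whether Craig interpolation suffices for the whole of Theorem~\ref{thm:six}; the stronger property is used only in Proposition~\ref{prop:diamond} and Lemma~\ref{lem:open}.
Nor do we know whether only finitely many bi-intermediate logics have Craig or Lyndon interpolation.

\end{document}
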